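# Short proofs of decay and symmetry for a mixed integro-differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felmer and Wang proved two decay theorems and a symmetry theorem for positive solutions of $(-\Delta)_x^\alpha u-\Delta_yu+u=f(u)$ in $\mathbb R^N\times\mathbb R^M$. We give short, mutually independent proofs of all three. They use no eigenfunctions, no Sobolev inequality and no Hopf lemma for the mixed operator. They also close the gap between the upper and lower bounds in the refined decay estimate, and remove its assumptions $M\ge5$ and $f\ge0$.

## 1. Results

Let $N,M\ge1$ and $0<\alpha<1$. Write $z=(x,y)\in\mathbb R^N\times\mathbb R^M$, $\sigma=N+2\alpha$ and $\langle x\rangle=1+|x|$, and set
$$\Lambda g(x)=\mathrm{p.v.}\!\int_{\mathbb R^N}\frac{g(x)-g(x')}{|x-x'|^{\sigma}}\,dx',\qquad L=\Lambda-\Delta_y .$$
Thus $\Lambda=(-\Delta)^\alpha_x$, normalized as in [FW]. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with positive constants independent of the variables. Throughout, $f:(0,\infty)\to\mathbb R$, and $u$ is a classical solution of
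$$Lu+u=f(u),\qquad u>0,\qquad \lim_{|z|\to\infty}u(z)=0 .$$

**Theorem A (decay).** *Suppose that*
$$-\infty<B:=\liminf_{s\to0^+}\frac{f(s)}s\le A:=\limsup_{s\to0^+}\frac{f(s)}s<1 .$$
*If $0<\theta_1<\sqrt{1-A}$ and $\theta_2>\sqrt{1-B}$, then*
$$\langle x\rangle^{-\sigma}e^{-\theta_2|y|}\lesssim u(x,y)\lesssim\langle x\rangle^{-\sigma}e^{-\theta_1|y|}.$$

**Theorem B (sharp decay).** *If $f(s)=O(s^p)$ as $s\to0^+$ for some $p>1$, then*
$$u(x,y)\asymp E(x,y):=\frac{e^{-|y|}\,\langle y\rangle^{(3-M)/2}}{\big(\langle y\rangle^{1/(2\alpha)}+|x|\big)^{\sigma}} .$$

**Theorem C (symmetry).** *Suppose that $f$ is locally Lipschitz on $(0,\infty)$, that $f(0^+)=0$, and that $F(s):=f(s)-s$ is nonincreasing on some interval $(0,\delta)$. Then, after a translation, $u$ depends only on $|x|$ and $|y|$, and is strictly decreasing in each.*

### These statements contain the theorems of Felmer and Wang

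Theorem A is [FW, Theorem 1.1], without the assumption that $f$ is continuous.

Under the hypothesis of Theorem B, together with $M\ge5$ and $f\ge0$, [FW, Theorem 1.2] states that $\rho\lesssim u\lesssim\rho\,\langle y\rangle^{1/2}$, where
$$\rho=\min\Big\{\langle x\rangle^{-\sigma},\ e^{-|y|}|y|^{-\frac N{2\alpha}-\frac M2},\ \langle x\rangle^{-\sigma}e^{-|y|}|y|^{1-\frac M2}\Big\}.$$
For $M\ge2$ we have $\rho\asymp\langle x\rangle^{-\sigma}$ when $|y|\le1$, and
$$\rho=e^{-|y|}|y|^{1-M/2}\max\{|y|^{1/(2\alpha)},\langle x\rangle\}^{-\sigma}\quad\text{when }|y|\ge1 .$$
Hence $E\asymp\rho\,\langle y\rangle^{1/2}$. So Theorem B contains their estimate and shows that their upper bound is the true order.

In [FW, Theorem 1.3], $f$ is locally Lipschitz and satisfies the hypothesis of Theorem A, which gives $f(0^+)=0$. It also satisfies $f(t)-f(s)\le\bar c\,t^\gamma(t-s)$ for small $0<s<t$, with $\gamma>\frac{2\alpha N}{(N+M)\sigma}$. Any $\gamma>0$ makes $F$ nonincreasing near $0$, so Theorem C applies. The translation is implicit in their statement.

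### Previous work and what is new

The proofs in [FW] are the only ones I know in this generality. For $N=M=1$ and power nonlinearities, decay of finite-energy solutions or ground states has been studied through the convolution equation in [EPB, GHS, EHP], and symmetric ground states are constructed by rearrangement in [GHS]. (By Theorem B, the bound $e^{-|y|}\langle x\rangle^{-1-2\alpha}$ in Theorem 1.1 of the arXiv version of [GHS] needs an extra factor $\langle y\rangle$.) Strong maximum principles for mixed operators appear in [Ci]; we do not use them.

| | Proof in [FW] | Proof here |
|---|---|---|
| A | A two-sided asymptotic estimate for a fractional Laplacian, two eigenvalue problems, six comparisons | One crude bound, two comparisons |
| B | Theorem A, kernel bounds that do not match, a corrected supersolution | One kernel estimate and the substitution $u\pm\varepsilon u^q$ |
| C | Theorem A, Sobolev estimates for truncations, a new Hopf lemma with a cylinder condition and a tail condition | Evaluation at a minimum, and averaging in $x$ to reach a superharmonic function |

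Several ingredients are known. Product barriers and the kernel $K$ below are used in [FW]. The bound $|\Lambda\psi|\lesssim\psi$ is in [BV], Lemma 3 is due to Blumenthal and Getoor [BG], and (6) is the convexity inequality of [CC]. The moving plane scheme follows [GNN, LN], in the direct nonlocal form of [CLL]; see also [JW]. We prove everything we need from these sources.

Beyond calculus and the Fourier transform, we use two textbook facts: Bernstein's theorem (for Theorem B) and the mean value inequality for superharmonic functions (for Theorem C).

## 2. Conventions and comparison

Let $C_0$ denote the continuous functions on $\mathbb R^{N+M}$ that vanish at infinity. Call $w\in C_0$ *admissible* if $w(x,\cdot)\in C^2$ for each $x$ and the principal value $\Lambda w$ exists at each point. A classical solution is an admissible function that satisfies the equation pointwise, as in [FW2]. No further regularity is assumed.

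Directly from the definition of $L$,
$$Lw\le0\quad\text{at a global minimum point of }w. \tag{1}$$

**Lemma 1.** *Let $k>0$, and let $U,V>0$ be admissible. If $(L+k^2)U\le0\le(L+k^2)V$ outside a compact set, then $U\lesssim V$.*

*Proof.* Choose $C>0$ with $CV\ge U$ on that set. If $CV-U$ were negative somewhere, it would have a negative global minimum outside the set. There $(L+k^2)(CV-U)<0$ by (1), a contradiction. ∎

The same proof works if $LU=-\infty$ or $LV=+\infty$ at some points.

The symbol of $L$ is $c_0|\xi|^{2\alpha}+|\zeta|^2$, with $c_0>0$. For $\varphi\in C_c^\infty(\mathbb R^{N+M})$, define $G\varphi$ by
$$\widehat{G\varphi}=\frac{\hat\varphi}{1+c_0|\xi|^{2\alpha}+|\zeta|^2}.$$
This transform decays rapidly. Hence $G\varphi$ and all its derivatives belong to $C_0$, and $(L+1)G\varphi=\varphi$.

A *bump* is a smooth, compactly supported, nonnegative function with integral $1$.

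## 3. Proof of Theorem A

Let $\psi(x)=(1+|x|^2)^{-\sigma/2}$, and let $a$ be a bump supported in the unit ball of $\mathbb R^N$.

**Lemma 2.** *There are $C,c>0$ such that $|\Lambda\psi|\le C\psi$ and $\Lambda a\le Ca$ everywhere, and $\Lambda a\le-c\psi$ for $|x|\ge1$.*

*Proof.* For $|x-x'|\le1$ we have $|D^2\psi(x')|\lesssim\psi(x)$. By Taylor's formula, this region contributes $O(\psi(x))$ to $\Lambda\psi(x)$. Elsewhere $|x-x'|^{-\sigma}\lesssim\psi(x-x')$, so the remaining contribution is $O(\psi(x)+\psi*\psi(x))$. One of $|x'|$ and $|x-x'|$ is at least $|x|/2$, so
$$\psi*\psi(x)\le2\psi(x/2)\int\psi\lesssim\psi(x).$$

At every zero $x$ of $a$,
$$\Lambda a(x)=-\int a(x')|x-x'|^{-\sigma}dx'\le-\langle x\rangle^{-\sigma}.$$
This gives the last claim. It also shows that $\{\Lambda a\ge0\}$ is a compact subset of $\{a>0\}$. On that set $\Lambda a/a$ is bounded, so $\Lambda a\le Ca$ everywhere. ∎

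For $\theta>0$, put $\ell=\sqrt{1+|y|^2}$ and $b=e^{-\theta\ell}\asymp e^{-\theta|y|}$. Then $-\Delta b=\omega b$, where $\omega=\theta\Delta\ell-\theta^2|y|^2/\ell^2$. Since $0\le\Delta\ell\le M/\ell$, the function $\omega$ is bounded, is at least $-\theta^2$, and tends to $-\theta^2$ at infinity. For a positive function $\Psi(x)$,
$$(L+k^2)(\Psi b)=\Big[\frac{\Lambda\Psi}{\Psi}+\omega+k^2\Big]\Psi b. \tag{2}$$
The equation for $u$ reads
$$(L+k^2)u=\Big(\frac{f(u)}u-1+k^2\Big)u. \tag{3}$$

*Upper bound.* Take $\theta=\theta_1<k<\sqrt{1-A}$. Then (3) is negative outside a compact set. For $\Psi(x)=\psi(x/R)$, the bracket in (2) is at least $k^2-\theta^2-CR^{-2\alpha}$, which is positive for large $R$. Lemma 1 gives $u\lesssim\Psi b$.

*Lower bound.* Take $\sqrt{1-B}<k<\theta=\theta_2$. Then (3) is positive outside a compact set. Let $\Psi(x)=(a+\eta\psi)(x/R)$, with $\eta>0$. By Lemma 2,
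$$\frac{\Lambda\Psi}\Psi\le CR^{-2\alpha}\ \text{ everywhere},\qquad \frac{\Lambda\Psi}\Psi\le\Big(C-\frac c\eta\Big)R^{-2\alpha}\ \text{ for }|x|\ge R.$$
First fix $R$ with $CR^{-2\alpha}<\theta^2-k^2$. The bracket in (2) is then negative for large $|y|$, uniformly in $x$ and $\eta$. Next fix $\eta$ so small that the bracket is negative for $|x|\ge R$ and all $y$. It is now negative outside a compact set, and Lemma 1 gives $\Psi b\lesssim u$.

In both cases $\Psi b\asymp\langle x\rangle^{-\sigma}e^{-\theta|y|}$. ∎

## 4. Proof of Theorem B

Define $P_t$ on $\mathbb R^N$ by $\hat P_t=e^{-c_0t|\xi|^{2\alpha}}$. Then $P_t(x)=t^{-N/(2\alpha)}P_1(t^{-1/(2\alpha)}x)$.

**Lemma 3.** $P_t(x)\asymp t\,(t^{1/(2\alpha)}+|x|)^{-\sigma}$.

*Proof.* Bernstein's theorem says that a completely monotone function is the Laplace transform of a positive measure [SSV]. In particular, $e^{-c_0\tau^\alpha}=\int e^{-s\tau}d\nu(s)$ for a probability measure $\nu$ on $(0,\infty)$. Taking $\tau=|\xi|^2$ shows that $P_1$ is a mixture of centered Gaussians, so it is positive and radially decreasing. It is bounded because $\hat P_1\in L^1$.

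Take a bump $\chi$ supported in $\{1<|x|<2\}$, and let $I(t)=\int P_t\chi$. Fourier inversion gives
$$I(0^+)=\chi(0)=0,\qquad I'(0^+)=-\Lambda\chi(0)=\int\chi(x)|x|^{-\sigma}dx>0.$$
So $I(t)\asymp t$ for small $t$. By scaling and radial monotonicity,
$$R^NP_1(2R)\le I(R^{-2\alpha})\le R^NP_1(R).$$
Thus $P_1(R)\asymp R^{-\sigma}$ for large $R$, and so $P_1(x)\asymp\langle x\rangle^{-\sigma}$. Rescaling proves the lemma. ∎

Fix a bump $\varphi$ supported in the unit ball of $\mathbb R^{N+M}$, and let $v=G\varphi$. Then $(L+1)v=0$ outside that ball.

**Lemma 4.** $v\asymp E$.

*Proof.* Taking Fourier transforms shows that $v=K*\varphi$, where $K$ is the integrable kernel
$$K(x,y)=\int_0^\infty e^{-t}P_t(x)\,(4\pi t)^{-M/2}e^{-|y|^2/(4t)}\,dt .$$
Let $r=|y|\ge1$ and $Q(t)=t^{2-M/2}(t^{1/(2\alpha)}+|x|)^{-\sigma}$. Lemma 3 and the substitution $t=re^s/2$ give
$$K(x,y)\asymp e^{-r}\int_{\mathbb R}e^{-r(\cosh s-1)}\,Q(re^s/2)\,ds. \tag{4}$$
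We have $|tQ'(t)/Q(t)|\le\beta$ for a constant $\beta$ independent of $x$ and $t$. Therefore
$$e^{-\beta|s|}\lesssim \frac{Q(re^s/2)}{Q(1+r)}\lesssim e^{\beta|s|}.$$
It follows that the integral in (4) is $\asymp r^{-1/2}Q(1+r)$. For the upper bound, use $\cosh s-1\ge s^2/2$ and substitute $s=\tau/\sqrt r$. For the lower bound, integrate only over $|s|\le r^{-1/2}$, where $\cosh s-1\le s^2$. Hence
$$K\asymp E\quad\text{for }|y|\ge1. \tag{5}$$

Since $K$ decreases in $|y|$, and $E\asymp\langle x\rangle^{-\sigma}$ for $|y|\le2$, (5) also gives $K\gtrsim E$ everywhere. The function $\log E$ is Lipschitz, so $E$ changes by a bounded factor on any unit ball. Convolving with $\varphi$ now gives $v\gtrsim E$ everywhere, and $v\lesssim E$ for $|y|\ge2$.

It remains to show that $v\lesssim\langle x\rangle^{-\sigma}$. The function $v$ is bounded. For $|x|\ge2$, integrating out the Gaussian and using Lemma 3 gives
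$$v(x,y)\le\|\varphi\|_\infty\int_{|x'-x|\le1}\int_0^\infty e^{-t}P_t(x')\,dt\,dx'\lesssim|x|^{-\sigma}.\qquad∎$$

*Proof of Theorem B.* Fix $1<q<p$. Convexity gives $s^q-t^q\le qs^{q-1}(s-t)$ for $s,t>0$, and also $-\Delta_y(u^q)\le-qu^{q-1}\Delta_yu$. Hence
$$L(u^q)\le qu^{q-1}Lu. \tag{6}$$
Here the principal value on the left exists in $[-\infty,\infty)$, because the remainder in the convexity inequality has one sign. This suffices for Lemma 1.

As $|z|\to\infty$, we have $(L+1)u=f(u)=o(u^q)$. By (6),
$$(L+1)u^q\le qu^{q-1}(f(u)-u)+u^q=-(q-1+o(1))\,u^q .$$
Choose $\varepsilon>0$ with $\varepsilon u^{q-1}\le\frac12$ everywhere. Then, outside a compact set,
$$(L+1)(u+\varepsilon u^q)\le0\le(L+1)(u-\varepsilon u^q).$$
Two applications of Lemma 1 give
$$u\le u+\varepsilon u^q\lesssim v\lesssim u-\varepsilon u^q\le u .$$
By Lemma 4, $u\asymp E$. ∎

## 5. Proof of Theorem C

Let $e$ be a unit vector in $\mathbb R^N\times\{0\}$ or in $\{0\}\times\mathbb R^M$. Let $H=H_\lambda=\{z\cdot e>\lambda\}$ and $d=z\cdot e-\lambda$. The reflection $z\mapsto z^\lambda$ in $\partial H$ commutes with $L$. The words *odd* and *even* refer to this reflection.

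Write $H=X\times Y$. One factor is a half-space and the other is the whole space. For an odd admissible $w$ and $(x,y)\in H$,
$$\Lambda w(x,y)=\mathrm{p.v.}\!\int_X\big(w(x,y)-w(x',y)\big)J(x,x')\,dx'+T(x)\,w(x,y),\qquad J>0. \tag{7}$$
If $X=\mathbb R^N$, this is the definition of $\Lambda$, with $T=0$. Otherwise, reflect the integral over $X^c$ onto $X$. Writing $\bar x'$ for the reflection of $x'$, we obtain (7) with
$$J=|x-x'|^{-\sigma}-|x-\bar x'|^{-\sigma},\qquad T=2\int_{X^c}|x-x'|^{-\sigma}dx'=c_1d^{-2\alpha},\quad c_1>0 .$$
Set
$$\kappa(d)=\min\Big\{c_1d^{-2\alpha},\ \frac1{4d^{3/2}(1+\sqrt d)}\Big\}.$$
We only need that $\kappa>0$ and that $\kappa(d)\to\infty$ as $d\to0$.

**Lemma 5.** *If $w$ is odd, admissible and negative somewhere in $H$, then at some point of $H$ we have $w<0$ and $Lw/w\ge\kappa(d)$.*

*Proof.* The minima below are attained in $H$, since $w$ vanishes on $\partial H$ and at infinity.

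If $X$ is a half-space, minimize $w$ over $H$. At the minimum point, $\Delta_yw\ge0$, and (7) gives $Lw\le c_1d^{-2\alpha}w$.

If $Y$ is a half-space, then $h=1+\sqrt d$ depends only on $y$. Let $-m<0$ be the minimum of $w/h$ over $H$. Then $w+mh\ge0$ in $H$, with equality at the minimum point. At that point $\Lambda w\le0$ and $\Delta_y(w+mh)\ge0$, so
$$Lw\le m\Delta h=-\frac m{4d^{3/2}}=\frac{w}{4d^{3/2}h}.$$
In both cases, divide by $w<0$. ∎

**Lemma 6.** *Let $w$ be odd and admissible, with $Lw\in C_0$ and $w\ge0$ in $H$. Suppose that on each bounded subset of $H$ we have $Lw\ge-Cw$ for some $C$. If $w$ vanishes at a point $(x_0,y_0)\in H$, then $w\equiv0$.*

*Proof.* We will use the identity
$$\int\phi\,Lw=\int w\,L\phi\qquad(\phi\in C_c^\infty). \tag{8}$$
For smooth $w$ with bounded derivatives, it follows from Fubini's theorem and integration by parts. In general, choose $\varphi_j\in C_c^\infty$ converging uniformly to $(L+1)w$, and let $w_j=G\varphi_j$. Applying (1) to $\pm(w-w_j)$ gives
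$$\|w-w_j\|_\infty\le\|(L+1)w-\varphi_j\|_\infty\to0.$$
So $w_j\to w$ and $Lw_j\to Lw$ uniformly. Since $L\phi\in L^1$, (8) follows.

At $(x_0,y_0)$ we have $\Delta_yw\ge0$, so (7) gives
$$0\le Lw(x_0,y_0)\le-\int_Xw(x',y_0)J(x_0,x')\,dx'.$$
Thus $w(\cdot,y_0)\equiv0$.

Now take any bump $a$ supported in $X$, and define
$$W(y)=\int_Xw(x,y)\,a(x)\,dx .$$
This function is continuous and nonnegative on $Y$, and $W(y_0)=0$.

If $X$ is a half-space, extend $a$ oddly. Formula (7), which applies equally to $a$, shows that $\Lambda a<0$ at the zeros of $a$ in $X$. Thus $\{x\in X:\Lambda a\ge0\}$ is a compact subset of $\{a>0\}$, and so $\Lambda a\le Ca$ in $X$.

Let $Y'=Y\cap\{|y|<R\}$, with $R>|y_0|$. For a bump $b$ supported in $Y'$, apply (8) to the odd extension of $a(x)b(y)$. Both integrands are even, so we may integrate over $H$ only. This gives
$$\int_YW\,\Delta b=\int_Hb\,(w\,\Lambda a-a\,Lw)\le\mu^2\int_YW\,b ,$$
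with $\mu>0$ independent of $b$. That is, $\Delta W\le\mu^2W$ in $Y'$ in the sense of distributions.

Consequently $W(y)\cos(\mu t)$ is continuous, nonnegative and superharmonic on the connected open set $Y'\times\{|t|<\pi/(2\mu)\}$. It vanishes at $(y_0,0)$, so it vanishes identically by the mean value inequality. Since $R$ and $a$ were arbitrary, $w\equiv0$. ∎

*Proof of Theorem C.* Translate so that $u$ attains its maximum at the origin, and fix $e$ as above. The function $w_\lambda(z)=u(z^\lambda)-u(z)$ is odd and admissible, and
$$Lw_\lambda=F(u(z^\lambda))-F(u(z))\in C_0.$$
On bounded sets, $u$ takes values in a compact subset of $(0,\infty)$, where $F$ is Lipschitz. So Lemma 6 applies whenever $w_\lambda\ge0$ in $H_\lambda$.

Call $\lambda$ *bad* if $w_\lambda$ is negative somewhere in $H_\lambda$. The bad set is open. It is nonempty, because $w_\lambda(0)=u(2\lambda e)-u(0)<0$ for very negative $\lambda$. For each bad $\lambda$, Lemma 5 gives a point $z\in H_\lambda$ with
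$$u(z^\lambda)<u(z),\qquad\frac{F(u(z))-F(u(z^\lambda))}{u(z)-u(z^\lambda)}\ge\kappa(z\cdot e-\lambda)>0. \tag{9}$$
Since $F$ is nonincreasing on $(0,\delta)$, this point lies in the compact set $S=\{u\ge\delta\}$. As $\lambda<z\cdot e$, the bad set has a finite supremum $\lambda_0$. By openness, $\lambda_0$ is not bad.

Take bad $\lambda_j\to\lambda_0$, with points $z_j\in S$ as in (9). Passing to a subsequence, assume $z_j\to z_*$. The points $z_j$ and their reflections stay bounded, so the quotients in (9) stay bounded. Hence $z_j\cdot e-\lambda_j$ stays away from $0$, and $z_*\in H_{\lambda_0}$. In the limit $w_{\lambda_0}(z_*)\le0$, and equality holds because $\lambda_0$ is not bad. By Lemma 6, $w_{\lambda_0}\equiv0$. So $u$ is symmetric about $\partial H_{\lambda_0}$.

For $\lambda>\lambda_0$ we have $w_\lambda\ge0$ in $H_\lambda$. Also $w_\lambda\not\equiv0$, since symmetry about two parallel hyperplanes would make $u$ periodic, which is impossible for a positive function in $C_0$. By Lemma 6, $w_\lambda>0$ in $H_\lambda$. Choosing $\lambda=z\cdot e+\tau/2$ gives
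$$u(z+\tau e)<u(z)\qquad\text{whenever }z\cdot e\ge\lambda_0\text{ and }\tau>0. \tag{10}$$
By (10) and the symmetry, every maximum point of $u$ lies on $\partial H_{\lambda_0}$. Hence $\lambda_0=0$.

This holds for every allowed $e$, and the corresponding reflections generate $O(N)\times O(M)$. So $u$ depends only on $|x|$ and $|y|$. By (10), it is strictly decreasing in each. ∎
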